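# Formation of voids in the Universe: a sharp bound beyond the Lemaître–Tolman model

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a lower bound on the density that a void can reach from given perturbations at last scattering. It holds for exact solutions of Einstein's equations with $\Lambda\ge0$ and any number of irrotational, non-comoving collisionless components. No symmetry is assumed. For Vlasov matter, however cold, the bound remains valid after shell crossing. Radiation is included through an assumed lower limit on its density.

The bound is the density of a Friedmann model built from the smallest initial densities of the components and the mass-weighted mean of their largest expansion rates. It is sharp. For dust, every monotonic present-day profile of the mean density contrast is produced at the least possible amplitude by a Lemaître–Tolman model without shell crossing.

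For dust with $\Omega_m=0.27$, $\Omega_\Lambda=0.73$ and no initial density perturbation, the least velocity amplitude that gives a contrast of $-0.94$ lies between $7.6\times10^{-3}$ and $8.0\times10^{-3}$.

## 1 Aim

The galaxy density contrast at the centres of voids is about $-0.94$ (Hoyle & Vogeley 2004). Bolejko, Krasiński & Hellaby (2005, hereafter BKH) tried to reproduce this value with the Lemaître–Tolman (L–T) model, starting at last scattering. Their numerical experiments needed a velocity amplitude near $8\times10^{-3}$ and a density amplitude near $5\times10^{-3}$, and they often ended in shell crossings.

BKH left open whether a better initial profile would lower these amplitudes. They also asked what non-comoving components or radiation would change.

The aim of this paper is to find the least amplitude exactly. We minimise over all profiles and shapes, and over all ways of dividing the matter into irrotational collisionless components. The main result is the Theorem of Section 6.1. Section 6.2 constructs voids that attain it, and Section 7 evaluates the threshold.

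## 2 A historical overview

Most analytic work on voids assumes spherical symmetry and one fluid. Krasiński & Hellaby (2002) showed how to join two density profiles by an L–T evolution, with shell crossings to be checked afterwards. The spherical top-hat underlies the void statistics of Sheth & van de Weygaert (2004), and Moretti et al. (2025) developed it for general dark energy. Baushev (2021) described the centre of a void as an open Friedmann model, neglecting tides. The same Friedmann equation appears below as a bound.

Non-comoving baryons and dark matter were evolved numerically, in spherical symmetry, by Marra & Pääkkönen (2012), Delgado Gaspar, Hidalgo & Sussman (2019) and Pizaña et al. (2023). Bolejko (2006) obtained deep voids from small amplitudes by adding inhomogeneous radiation. In that model matter and radiation share one four-velocity, so the radiation pressure accelerates the matter.

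The closest earlier result without symmetry is the Newtonian collapse theorem of Bertschinger & Jain (1994). They used the Raychaudhuri equation to show that shear can only speed up the compression of an irrotational mass element. For one fluid before shell crossing, our bound follows from their observation. Their argument does not bound the density in the cases treated here, for two reasons. An element is followed only up to its first caustic. Also, with several components, its deceleration depends on matter that came from elsewhere.

We remove the first obstacle by using maximal geodesics, as in Hawking's singularity theorem (Hawking & Ellis 1973) and in Lorentzian volume comparison (Treude & Grant 2013). The adhesion model selects trajectories in a similar way (Gurbatov, Saichev & Shandarin 1989). Volume comparison assumes a lower bound on the Ricci curvature. Here that curvature comes from the densities we want to bound, so we remove the second obstacle by estimating all the components together.

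## 3 The matter model

### 3.1 Formulae and general properties

We set $G=c=1$ and use the signature $(+,-,-,-)$. The spacetime is smooth and globally hyperbolic, and obeys Einstein's equations with $\Lambda\ge0$. Last scattering is a smooth spacelike Cauchy hypersurface $\Sigma$, to which we assign the time $t_i$.

Let $d(x,q)$ be the greatest length of a causal curve from $x$ to $q$. For an event $q$ to the future of $\Sigma$, put

$$\ell(q)=\max_{x\in\Sigma}d(x,q),\qquad t(q)=t_i+\ell(q).\tag{1}$$

In Friedmann and L–T models, $t(q)$ is the usual time coordinate.

A *stream* $\alpha$ is specified by a smooth velocity potential $\phi_\alpha$ and a density on $\Sigma$. Its particles leave $\Sigma$ with the future unit vector $u_\alpha$ for which $g(u_\alpha,V)=V(\phi_\alpha)$ for all $V$ tangent to $\Sigma$. They then follow geodesics. On each worldline we use the parameter $s=t_i+{}$(proper time since $\Sigma$).

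A stream is irrotational. Up to the first focal point of a worldline, its expansion $\theta_\alpha$ and proper density $\rho_\alpha$ are smooth and obey $\dot\rho_\alpha=-\theta_\alpha\rho_\alpha$.

The source is

$$T^{\mu\nu}(q)=\sum_\alpha\ \sum_{\text{worldlines of }\alpha\text{ through }q}\rho_\alpha u_\alpha^\mu u_\alpha^\nu+T_{\rm rest}^{\mu\nu}(q).\tag{2}$$

The sum over $\alpha$ may be an integral. At each $q$ we require that, for almost every $\alpha$, no worldline of $\alpha$ has a focal point at $q$. We write $\rho(q)$ for the sum of the proper densities in (2). Every observer measures a matter density of at least $\rho(q)$.

### 3.2 Dust and Vlasov matter

Any finite set of regular dust fluids with potential flow has the form (2), with one worldline of each fluid through each event.

Vlasov matter also has this form, and for it shell crossing is not a singularity. Representing a distribution function by cold streams is a standard device (e.g. Grenier 1996). We need the following version.

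Let $x_0^j$ be coordinates covering the relevant part of $\Sigma$, and fix a function $\phi$. Write the tangential components of a particle's initial four-velocity as $u_j=\partial_j\phi+\xi_j$. The particles with a given $\xi$ form a stream with potential $\phi_\xi=\phi+\xi_jx_0^j$.

In inertial coordinates at $q$, a mass distribution function $\mathcal F$ gives

$$T^{\mu\nu}=\int\mathcal F\,u^\mu u^\nu\,d^3u/u^0 .$$

Following geodesics back from $q$ defines a smooth map $u\mapsto\xi$. The flow $(x_0,\xi)\mapsto(x,u)$ is canonical. The lower right block of the inverse of a symplectic matrix is the transpose of its upper left block, so

$$\det(\partial\xi/\partial u)_x=\det(\partial x/\partial x_0)_\xi .$$

Changing variables on the set where this determinant is non-zero gives

$$\int d^3\xi\sum_{u:\ \xi(u)=\xi}\frac{\mathcal F}{u^0\,|\det(\partial x/\partial x_0)_\xi|}\,u^\mu u^\nu .$$

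By mass conservation, the fraction is the proper density of the stream $\xi$. By Sard's theorem, the labels $\xi$ that have a focal point at $q$ form a null set. The contribution of the critical set obeys the strong energy condition, and we put it into $T_{\rm rest}$. This proves (2).

Nearly cold matter has $\mathcal F=n(x_0)F(\xi)$ on $\Sigma$, with $F$ supported in $|\xi|\le v_{\rm th}$. On a compact part of $\Sigma$, the quantities $\rho_\xi/F(\xi)$, $\theta_\xi$ and $\phi_\xi$ differ from those of the cold flow by $O(v_{\rm th})$. These are the only data of the streams that will enter the bound. It therefore does not deteriorate as $v_{\rm th}\to0$.

### 3.3 Leading worldlines

Call a causal curve from $x\in\Sigma$ to $q$ *leading* for $\alpha$ if it maximises $\phi_\alpha(x)+{}$(length) among all causal curves from $\Sigma$ to $q$.

We use three standard facts about globally hyperbolic spacetimes (Hawking & Ellis 1973, Sections 4.5, 6.6 and 6.7):

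- The set $\Sigma\cap J^-(q)$ is compact and $d$ is continuous.
- Causally related events are joined by a geodesic of length $d$.
- A geodesic that locally maximises the length from a spacelike hypersurface to $q$ has no focal point before $q$.

**Lemma 1.** *Let $q$ lie strictly to the future of $\Sigma$.*

(i) *For each $\alpha$ a leading curve to $q$ exists, and every such curve is a worldline of the stream $\alpha$.*

(ii) *Its initial segments are leading, and it has no focal point before $q$.*

(iii) *If leading worldlines of $\alpha$ and $\beta$ start at $x_\alpha$, $x_\beta$ and reach $q$ at parameter values $s_\alpha$, $s_\beta$, then*

$$s_\beta-s_\alpha\le\phi_\alpha(x_\alpha)-\phi_\alpha(x_\beta).\tag{3}$$

*Proof.* The function $\phi_\alpha(x)+d(x,q)$ attains its maximum on $\Sigma\cap J^-(q)$, at a point $x$.

Suppose that $d(x,q)=0$. Choose $q'\ne x$ on the null geodesic from $x$ to $q$, inside a convex neighbourhood of $x$. The squared interval from $x'$ to $q'$ is smooth in $x'$ and vanishes at $x'=x$. Its differential along $\Sigma$ is non-zero there, because a null vector is not normal to $\Sigma$. A suitable displacement of $x$ of size $\delta x$ therefore gains at least a constant times $\sqrt{\delta x}$ in length, and loses only $O(\delta x)$ in $\phi_\alpha$. This contradicts maximality.

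Hence a leading curve is a timelike geodesic. Its first variation with respect to $x$ vanishes, which says that its initial tangent is $u_\alpha$. This proves (i).

If an initial segment could be improved, so could the whole curve. Thus the initial segments are leading.

Near $x$, extend $\phi_\alpha$ off $\Sigma$ by adding proper time along the stream. The extension has gradient $u_\alpha$, so it increases along a causal curve by at least the length of that curve. Let $\Sigma'$ be its level surface through $x$.

Take a timelike curve from $\Sigma'$ to $q$ near our geodesic. If it starts before $\Sigma$, cut it at $\Sigma$. If it starts after $\Sigma$, prolong it backwards along the stream. In both cases we obtain a curve from $\Sigma$ whose value of $\phi_\alpha+{}$(length) is at least $\phi_\alpha(x)$ plus the original length. So our geodesic locally maximises the length from $\Sigma'$, and (ii) follows.

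Finally, the worldline of $\beta$ is a competitor in the maximisation for $\alpha$. This gives (3). ∎

Thus every event is reached by a worldline of each stream that has not yet passed through a focal point of its own, however many shell crossings have occurred.

## 4 Perturbations at the moment of last scattering

Fix the event $p$ at which the density is to be bounded. Let $D$ be the smallest set that contains $p$ and, with each of its events, all leading worldlines ending there. Let $S=D\cap\Sigma$.

The set $S$ lies in the causal past of $p$ and may be much smaller than that past. For one regular dust fluid it is a single point.

We assume that on $S$

$$\rho_\alpha\ge\rho_\alpha^*>0,\qquad \tfrac13\theta_\alpha\le H_\alpha,\qquad \sup_S\phi_\alpha-\inf_S\phi_\alpha\le\Delta,\tag{4}$$

with constants $\rho^*_\alpha$, $H_\alpha$ and $\Delta$. Streams with no positive lower bound on their density are counted in $T_{\rm rest}$. Nothing is assumed about the shear or the Weyl tensor. Put

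$$\rho^*=\sum_\alpha\rho^*_\alpha,\qquad \bar H=\frac1{\rho^*}\sum_\alpha\rho_\alpha^*H_\alpha,\qquad H^+=\sup_\alpha H_\alpha ,\tag{5}$$

all assumed finite, with $\bar H>0$.

The constant $\Delta$ limits the disagreement between the clocks of different streams. If their speeds relative to $\Sigma$ are at most $v\ll1$ in a region of diameter $L$ containing $S$, then $\Delta\lesssim vL$. The effect of $\Delta$ will be the same as that of an extra density deficit $3H^+\Delta$. For $v=10^{-3}$ and a whole proto-void, $L=30$ kpc, this is about $5\times10^{-4}$.

## 5 Background models

### 5.1 The comparison model

Let $\rho_r^*\ge0$ be a radiation density, and put

$$m=\tfrac{4\pi}3\rho^*e^{-3H^+\Delta},\qquad B=\tfrac{8\pi}3\rho_r^*,\qquad k=\bar H^2-2m-B-\tfrac13\Lambda .$$

We assume

$$k\ge0,\qquad B\le2m,\qquad H_\alpha\ge\tfrac34\bar H .\tag{6}$$

The first condition says that the comparison model is not closed, and the second that it is not radiation dominated. The third is a mild limit on the spread of the expansion rates.

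Let $A(t)$ be the expanding solution of

$$\dot A^2=\frac{2m}A+\frac B{A^2}+k+\frac\Lambda3A^2,\qquad A(t_i)=1 .\tag{7}$$

Then $\dot A(t_i)=\bar H$, and

$$\frac{\ddot A}A=\frac\Lambda3-\frac m{A^3}-\frac B{A^4}.\tag{8}$$

To each stream we assign the function

$$A_\alpha=A\,b_\alpha,\qquad b_\alpha(t)=1+(H_\alpha-\bar H)\int_{t_i}^t\frac{dt'}{A^2}.\tag{9}$$

It obeys $A_\alpha(t_i)=1$, $\dot A_\alpha(t_i)=H_\alpha$ and $\ddot A_\alpha/A_\alpha=\ddot A/A$.

**Lemma 2.** *For $t\ge t_i$,*

$$A_\alpha>0,\qquad 0\le\frac{\dot A_\alpha}{A_\alpha}\le H^+,\qquad \sum_\alpha\rho_\alpha^*A_\alpha^{-3}\ge\rho^*A^{-3}.\tag{10}$$

*Proof.* For $A\ge1$, eqs. (6) and (7) give

$$A\dot A\ge\bar H,\qquad \dot A/A\le\bar H,\qquad A\dot A^2\ge2m+k+\tfrac13\Lambda\ge\tfrac12\bar H^2 .$$

By the last inequality, the integral in (9) is at most

$$\frac{\sqrt2}{\bar H}\int_1^\infty A^{-3/2}dA=\frac{2\sqrt2}{\bar H}.$$

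Hence $b_\alpha\ge1-\sqrt2/2>1/4$, and $A\dot A_\alpha=A\dot A\,b_\alpha+H_\alpha-\bar H\ge0$. Also

$$\frac{\dot A_\alpha}{A_\alpha}=\frac{\dot A}A+\frac{H_\alpha-\bar H}{A^2b_\alpha}\le\max(\bar H,H_\alpha),$$

because $A^2b_\alpha\ge1$ when $H_\alpha\ge\bar H$. Finally, $\sum_\alpha\rho^*_\alpha A_\alpha=\rho^*A$ by (5). Jensen's inequality gives the last claim. ∎

Our only assumption on the remaining matter is that, along the leading worldlines in $D$,

$$\left(T^{\rm rest}_{\mu\nu}-\tfrac12T^{\rm rest}g_{\mu\nu}\right)u_\alpha^\mu u_\alpha^\nu\ge\rho_r^*A(s)^{-4}.\tag{11}$$

For $\rho_r^*=0$, this follows from the strong energy condition. For radiation, the left side is the energy density measured by the particle.

### 5.2 The flat background

The unperturbed universe has a scale factor $X_b$ that obeys

$$\dot X_b^2=H_0^2\left(\frac{\Omega_m}{X_b}+\frac{\Omega_r}{X_b^2}+\Omega_\Lambda X_b^2\right),\qquad X_b(t_i)=\frac1N,\qquad X_b(t_0)=1 .$$

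Here $N=1+z_{ls}$ and $t_0$ is the present time. Let $\rho_b$, $\rho_{rb}$ and $H_b$ be the background values at $t_i$. Put $\eta=\rho_{rb}/\rho_b$ and $\rho_{b0}=\rho_b/N^3$.

Define the amplitudes $\epsilon,h,\epsilon_r\ge0$ by

$$\rho^*e^{-3H^+\Delta}=(1-\epsilon)\rho_b,\qquad \bar H=(1+h)H_b,\qquad \rho^*_r=(1-\epsilon_r)\rho_{rb}.\tag{12}$$

At equal values of the scale factor, normalised to 1 at $t_i$, the model (7) expands at least as fast as the background. So $A\ge NX_b$. Condition (11) therefore holds if the radiation density seen by the particles never falls below $1-\epsilon_r$ times its background value at time $s$, and any other matter obeys the strong energy condition.

In terms of $X=(1-\epsilon)^{-1/3}A/N$, eq. (7) becomes

$$\dot X^2=H_0^2\left(\frac{\Omega_m}X+\frac{\Omega_r'}{X^2}+\kappa+\Omega_\Lambda X^2\right).\tag{13}$$

Here $\Omega_r'=\Omega_r(1-\epsilon_r)(1-\epsilon)^{-4/3}$ and $\kappa=\Omega_mN\mathcal K$, where

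$$\mathcal K=\frac{(1+\eta+\eta_\Lambda)(2h+h^2)+\epsilon+\eta\epsilon_r}{(1-\epsilon)^{2/3}},\qquad \eta_\Lambda=\frac{\Omega_\Lambda}{\Omega_mN^3}.\tag{14}$$

## 6 Formation of voids

### 6.1 The bound

**Theorem.** *Assume (2), (4), (6) and (11). Along every leading worldline in $D$, up to its first focal point,*

$$\rho_\alpha\ge\rho_\alpha^*A_\alpha(s)^{-3},\qquad \tfrac13\theta_\alpha\le\dot A_\alpha(s)/A_\alpha(s).\tag{15}$$

*The total density at $p$ obeys*

$$\rho(p)\ge\rho^*A(t(p))^{-3}.\tag{16}$$

*In particular, if $t(p)\le t_0$, then $\rho(p)/\rho_{b0}-1\ge X(t_0)^{-3}-1$.*

*Proof.* On a leading worldline of $\alpha$, define $a$ by $\rho_\alpha=\rho_\alpha^*a^{-3}$, and put $y=\ln(a/A_\alpha)$. By Lemma 1(ii), $y$ is smooth except possibly at the endpoint, where it can only tend to $-\infty$. By (4), $y(t_i)\le0$ and $\dot y(t_i)\le0$.

For $0\le l\le\ell(p)$, let $Y(l)$ be the supremum of $\max(y,0)$ over all streams and all their leading worldlines, evaluated at events $q\in D$ with $\ell(q)\le l$. The function $Y$ is non-decreasing. At this stage it may be infinite. We shall show that it vanishes.

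Fix a leading worldline $q(s)$ of $\alpha$ in $D$, and write $Y_s=Y(\ell(q(s)))$. There is no vorticity, so the Raychaudhuri equation, with (2) and (11), gives

$$\frac{\ddot a}a\le\frac\Lambda3-\frac B{A^4}-\frac13\sigma_{\mu\nu}\sigma^{\mu\nu}-\frac{4\pi}3\sum_\beta\sum_{\rm worldlines}\rho_\beta\,(2\gamma^2-1).\tag{17}$$

Here $\sigma_{\mu\nu}$ is the shear and $\gamma=g(u_\alpha,u_\beta)\ge1$.

Every term of the double sum is non-negative. For each $\beta$ we keep only one leading worldline through $q(s)$, which exists by Lemma 1(i). It lies in $D$, and by (3) and (4) it arrives at a parameter value $s_\beta\le s+\Delta$. The definition of $Y$ and Lemma 2 give, for its density,

$$\rho_\beta\ge e^{-3Y_s}\rho_\beta^*A_\beta(s+\Delta)^{-3}\ge e^{-3Y_s}e^{-3H^+\Delta}\rho_\beta^*A_\beta(s)^{-3}.$$

Summing over $\beta$ and using the last part of (10), we find

$$\frac{4\pi}3\sum_\beta\rho_\beta\ge\frac m{A(s)^3}\,e^{-3Y_s}.$$

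Subtracting (8) from (17) now gives

$$\frac{\ddot a}a-\frac{\ddot A_\alpha}{A_\alpha}\le\frac m{A^3}\left(1-e^{-3Y_s}\right)\le m\min(1,3Y_s).\tag{18}$$

The definition of $y$ implies the identity

$$\frac d{ds}\left(A_\alpha^2\dot y\right)=A_\alpha^2\left(\frac{\ddot a}a-\frac{\ddot A_\alpha}{A_\alpha}-\dot y^2\right).$$

Since $A_\alpha$ is non-decreasing and $\dot y(t_i)\le0$, integration of (18) gives

$$\dot y(s)\le m\int_{t_i}^s\min(1,3Y_{s'})\,ds' .\tag{19}$$

We integrate once more, and use $s-t_i\le\ell(p)$:

$$y(s)\le m\,\ell(p)\int_{t_i}^s\min(1,3Y_{s'})\,ds' .\tag{20}$$

This shows first that $Y\le m\,\ell(p)^2$ is finite.

Next, the reverse triangle inequality gives $\ell(q(s'))\le\ell(q(s))-(s-s')$ for $s'\le s$. As $Y$ is non-decreasing,

$$\int_{t_i}^sY_{s'}\,ds'\le\int_0^{\ell(q(s))}Y(l')\,dl'.$$

Taking the supremum in (20) over all streams and leading worldlines, we obtain

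$$Y(l)\le3m\,\ell(p)\int_0^lY(l')\,dl' .$$

By Gronwall's inequality $Y=0$. Thus $y\le0$, and (19) gives $\dot y\le0$. These are the two statements in (15).

Each stream has a leading worldline that reaches $p$ at some $s\le t(p)$. Adding their densities and using Lemma 2 gives (16). The last statement follows from (12) and the definition of $X$. ∎

With $\Delta=0$, the Friedmann model (7) itself satisfies all the assumptions and gives equality in (16). So for given $\rho^*$, $\bar H$ and $\rho_r^*$ the bound cannot be improved. The terms discarded from (17) show why it is extremal: shear, relative motion and additional streams all add deceleration.

### 6.2 Voids that attain the bound

We now show that equality is reached in isolated voids of any monotonic shape. In this subsection there is no radiation.

The L–T metric and field equations are

$$ds^2=dt^2-\frac{R_{,r}^2}{1+2E}dr^2-R^2d\Omega^2,$$

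$$R_{,t}^2=2E+\frac{2M}R+\frac\Lambda3R^2,\qquad 4\pi\rho=\frac{M_{,r}}{R^2R_{,r}} .$$

Choose $r$ so that $M=\frac{4\pi}3\rho_{b0}r^3$, and write $R=rX$. The mean density inside a shell is then $\rho_{b0}X^{-3}$, and each shell obeys

$$\ddot X=H_0^2\left(-\frac{\Omega_m}{2X^2}+\Omega_\Lambda X\right).\tag{21}$$

Fix $0\le\epsilon<1$ and $h\ge0$, not both zero. For $0\le\lambda\le1$, let $X(t,\lambda)$ solve (21) with

$$X(t_i)=\frac{(1-\lambda\epsilon)^{-1/3}}N,\qquad \frac{\dot X}X(t_i)=(1+\lambda h)H_b .$$

The value $\lambda=0$ gives the background. The value $\lambda=1$ gives the comparison model, so the bound of the Theorem is $\delta_{\min}=X(t_0,1)^{-3}-1$.

**Proposition.** *Let $\bar\delta(R)$ be a smooth even function, non-decreasing for $R\ge0$, with $\bar\delta(0)=\delta_{\min}$ and $\bar\delta=0$ for large $R$. There is an L–T model with the following properties:*

(i) *Its mean density contrast inside the areal radius $R$ at $t_0$ is $\bar\delta(R)$.*

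(ii) *It has no shell crossing for $t_i\le t\le t_0$, and coincides with the background outside the void.*

(iii) *At $t_i$ it has $\rho\ge(1-\epsilon)\rho_b$ and $\theta/3\le(1+h)H_b$ everywhere.*

*Proof.* Put $\zeta=\partial_\lambda\ln X$. Differentiating (21) gives

$$\frac{d}{dt}\left(X^2\dot\zeta\right)=\frac{3H_0^2\Omega_m}{2X}\,\zeta .$$

At $t_i$ we have $\zeta=\epsilon/[3(1-\lambda\epsilon)]\ge0$ and $\dot\zeta=hH_b\ge0$, not both zero. Hence $\zeta$ is positive and non-decreasing for $t>t_i$. In particular, $X(t_0,\lambda)$ has a positive derivative in $\lambda$.

The relation $r=R\,(1+\bar\delta(R))^{1/3}$ has $dr/dR>0$, so we can regard $\bar\delta$ as a function of $r$. Define $\lambda(r)$ by $X(t_0,\lambda)^{-3}=1+\bar\delta$. This function is smooth and non-increasing. It equals 1 at the centre and 0 outside the void.

Put $R(t,r)=rX(t,\lambda(r))$. This solves the L–T equations with $2E=r^2H_0^2\kappa\ge0$, where $\kappa$ is evaluated at the amplitudes $(\lambda\epsilon,\lambda h)$. Property (i) holds by construction. Further,

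$$R_{,r}/X=1+r\lambda_{,r}\,\zeta .$$

The right side is non-increasing in time and is positive at $t_0$. It is therefore positive throughout $[t_i,t_0]$, which proves (ii).

At $t_i$ the mean density $\langle\rho\rangle=(1-\lambda\epsilon)\rho_b$ does not decrease outwards, and $H=R_{,t}/R=(1+\lambda h)H_b$ does not increase outwards. Hence

$$\rho=\langle\rho\rangle+\frac R3\frac{d\langle\rho\rangle}{dR}\ge\langle\rho\rangle,\qquad \frac\theta3=H+\frac R3\frac{dH}{dR}\le H .$$

This proves (iii). ∎

The wall may be as steep, and its ridge as dense, as desired. The required amplitude depends only on the central depth.

## 7 Limitations on the initial conditions

### 7.1 The threshold amplitude

We take the parameters of BKH: $\Omega_m=0.27$, $\Omega_\Lambda=0.73$ and $N=1090$. We allow $0\le\eta\le1/2$ and $\epsilon,\epsilon_r\le0.05$. Then $\kappa=294.3\,\mathcal K$ and $\eta_\Lambda<3\times10^{-9}$.

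A contrast of $-0.94$ corresponds to $X=X_0=0.06^{-1/3}=2.5544$. We must compare the time at which (13) reaches $X_0$ with the time at which the background reaches 1.

First neglect radiation and start both models at $X=0$. In units of $H_0^{-1}$, the two times are

$$I(\kappa)=\int_0^{X_0}\frac{dX}{\sqrt{\kappa+\Omega_\Lambda X^2+\Omega_m/X}},\qquad I_b=\frac2{3\sqrt{\Omega_\Lambda}}\operatorname{arsinh}\sqrt{\frac{\Omega_\Lambda}{\Omega_m}}=0.9927 .$$

Restoring radiation lowers each integral by at most $\Omega_r'\Omega_m^{-3/2}X_0^{1/2}<0.0016$, with $\Omega_r$ in place of $\Omega_r'$ for the background. Restoring the lower limit lowers each by at most $\frac23X(t_i)^{3/2}\Omega_m^{-1/2}<10^{-4}$. So each true time lies less than $0.002$ below its approximation.

To bound $I$, put $Q=\kappa+\Omega_\Lambda X^2$ and write its integrand as

$$Q^{-1/2}-\frac12\int_0^{\Omega_m/X}(Q+w)^{-3/2}dw .$$

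For $w\ge0$ we have $\kappa+w\le Q+w\le(Q/\kappa)(\kappa+w)$. It follows that

$$0\le(\kappa+w)^{-3/2}-(Q+w)^{-3/2}\le\kappa^{-3/2}\left[1-(\kappa/Q)^{3/2}\right].$$

Integration gives $I_1-I_2\le I\le I_1-I_2+I_3$, where

$$I_1=\Omega_\Lambda^{-1/2}\operatorname{arsinh}\left(X_0\sqrt{\Omega_\Lambda/\kappa}\right),$$

$$I_2=\Omega_m\kappa^{-3/2}\left[Z-\sqrt{Z(1+Z)}+\operatorname{arsinh}\sqrt Z\right],\qquad Z=\kappa X_0/\Omega_m,$$

$$I_3=\tfrac12\Omega_m\kappa^{-3/2}\left[1-\frac1U+\ln\frac{1+U}2\right],\qquad U=\sqrt{1+\Omega_\Lambda X_0^2/\kappa}.$$

These elementary functions take the following values.

| $\kappa$ | $I_1$ | $I_2$ | $I_3$ | Result |
|---|---|---|---|---|
| 4.5 | 1.0552 | 0.0588 | 0.0071 | $I>0.996$ |
| 4.7 | 1.0371 | 0.0556 | 0.0064 | $I<0.989$ |

Both results differ from $I_b$ by more than $0.002$, and $I$ decreases with $\kappa$. We conclude that

$$\begin{aligned}\mathcal K\le0.01529&:\quad\text{no solution covered by the Theorem reaches }-0.94\text{ by today};\\ \mathcal K\ge0.01598&:\quad\text{the comparison model does reach it.}\end{aligned}\tag{22}$$

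### 7.2 Consequences for void formation

**Other L–T profiles.** BKH measure the velocity by the relative perturbation $\nu$ of $R_{,t}/M^{1/3}$, that is, of $\dot X$. Suppose an L–T model has initial density contrast at least $-\epsilon$ and velocity perturbation at most $\nu$. Every shell then has

$$X(t_i)\le(1-\epsilon)^{-1/3}/N,\qquad \dot X(t_i)\le(1+\nu)\dot X_b(t_i).$$

The right side of (21) increases with $X$. So every shell stays below the comparison model with $1+h=(1+\nu)(1-\epsilon)^{1/3}$. The models of the Proposition obey these limits and attain the bound, because their velocity perturbation is largest at the centre.

Dropping the negligible $\eta_\Lambda$, eq. (14) becomes

$$\mathcal K=(1+\nu)^2-(1-\epsilon)^{1/3}\approx2\nu+\epsilon/3 .\tag{23}$$

In these variables, velocity is thus six times as effective as density. This accounts for the dominance of velocity that BKH observed. By (22), the least amplitude $\nu_*$ over all profiles obeys

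$$7.6\times10^{-3}<\nu_*<8.0\times10^{-3}\qquad(\epsilon=0),$$

$$6.7\times10^{-3}<\nu_*<7.2\times10^{-3}\qquad(\epsilon=5\times10^{-3}).$$

The amplitudes found by BKH were already close to the best possible.

**Radiation.** Suppose that $\epsilon,\epsilon_r\le10^{-4}$ and $h\le2\times10^{-4}$, as suggested by the microwave background. Then $\mathcal K<7.6\times10^{-4}$, which is twenty times below the threshold. This holds for any spatial pattern of the radiation allowed by (11). The mechanism of Bolejko (2006) therefore cannot operate through the gravity of such radiation alone.

**Dark matter.** Let the components have background mass fractions $f_\alpha$ and amplitudes $\epsilon_\alpha$, $h_\alpha$. To first order,

$$\mathcal K\approx\sum_\alpha f_\alpha\left[\epsilon_\alpha+2(1+\eta)h_\alpha\right]+\eta\epsilon_r+3H^+\Delta .$$

If the baryons and radiation are nearly smooth and $\Delta$ is small, the dark matter must supply a mass-weighted amplitude of about $1.5\times10^{-2}$.

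An amplitude of this size also suffices. Take $h=0$ and $\epsilon=0.016$ in the Proposition. Split the dust into a baryonic part that is uniform at $t_i$ and a dark part that carries the whole density perturbation. This is an exact solution in which the baryons have no initial perturbation in density or velocity, while the total central contrast today is below $-0.94$. The central baryon density, relative to its own background value, exceeds the corresponding ratio for the total only by the factor $(1-\epsilon)^{-1}$.

### 7.3 Main limitations of the result

The streams must be irrotational and freely falling. Cold matter with vorticity, and gas acted on by pressure forces, are not covered.

Inequality (11) is an assumption about the evolution of the radiation. We have not derived it from initial data. With radiation present, sharpness is shown only by the homogeneous model.

The Theorem applies to solutions that remain smooth up to $p$, and does not assert that they do. The caustics of perfectly cold dust make the curvature infinite, so shell crossing is covered only when there is some velocity dispersion, however small.

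The amplitudes in (4) are pointwise values, not smoothed ones. The figure $-0.94$ is a galaxy contrast, which we have treated as a matter contrast, following BKH. Equation (13) gives the threshold for any other value.

## 8 Conclusion

We have determined how deep a void can become from given perturbations at last scattering.

- Under the assumptions of the Theorem, the density is bounded below by that of one explicit Friedmann model. Asphericity, relative motion of the components and shell crossing cannot produce a lower value.
- Apart from the small clock correction, the components enter only through their total minimum density and the mass-weighted mean of their maximum expansion rates.
- The bound is sharp. For dust, every monotonic profile of the mean contrast is realised at the least amplitude, without shell crossing.
- A contrast of $-0.94$ requires $\mathcal K>0.0152$, and $\mathcal K=0.016$ suffices. The discrepancy found by BKH cannot be removed by a better profile. It is removed if the dark matter carries the required perturbation, or if voids contain more matter than their galaxies indicate.

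## References

Baushev A. N., 2021, arXiv:2104.01359

Bertschinger E., Jain B., 1994, ApJ, 431, 486

Bolejko K., 2006, MNRAS, 370, 924

Bolejko K., Krasiński A., Hellaby C., 2005, MNRAS, 362, 213 (BKH; arXiv:gr-qc/0411126)

Delgado Gaspar I., Hidalgo J. C., Sussman R. A., 2019, arXiv:1811.03634

Grenier E., 1996, Commun. Partial Differ. Equations, 21, 363

Gurbatov S. N., Saichev A. I., Shandarin S. F., 1989, MNRAS, 236, 385

Hawking S. W., Ellis G. F. R., 1973, The Large Scale Structure of Space-Time. Cambridge Univ. Press, Cambridge

Hoyle F., Vogeley M. S., 2004, ApJ, 607, 751

Krasiński A., Hellaby C., 2002, Phys. Rev. D, 65, 023501

Marra V., Pääkkönen M., 2012, arXiv:1105.6099

Moretti T. et al., 2025, arXiv:2507.14120

Pizaña F. A., Hidalgo J. C., Delgado Gaspar I., Sussman R. A., 2023, arXiv:2306.02668

Sheth R. K., van de Weygaert R., 2004, MNRAS, 350, 517

Treude J.-H., Grant J. D. E., 2013, arXiv:1201.4249
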